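\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[A short analysis of the sunflower-free process]{A Short Analysis of the Independent Process and the Sunflower-Free Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Priestley proved a general lower bound on the size of a random greedy independent set in a nearly regular hypergraph, and applied it to the sunflower-free process. We give a short, self-contained proof of their theorem, which also removes its hypotheses on pairs of vertices with large codegree. The proof bounds the expectation of a single potential function and needs no exponential concentration inequality.
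\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We say that $r$ distinct sets form an \emph{$r$-sunflower} if their pairwise intersections all equal one set, called the \emph{kernel}. The study of families without sunflowers goes back to Erd\H{o}s and Rado \cite{ER}. The \emph{sunflower-free process}, used by Abbott and Exoo \cite{AE} in computer searches, builds such a family from the $w$-subsets of $[n]$. It repeatedly adds a uniformly random new set among those that complete no $r$-sunflower. Bennett and Priestley \cite{BP} analyzed it as a special case of the following process.

Let $\sH$ be a hypergraph. A set $I$ of vertices is \emph{independent} if it contains no edge. A vertex $v\notin I$ is \emph{open} if $I\cup\{v\}$ is independent, and \emph{closed} otherwise. The \emph{independent process} starts from $I=\emptyset$ and adds a uniformly random open vertex to $I$ until none is left. Other special cases are the triangle-free process \cite{Boh} and the $H$-free process \cite{BK}.

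Bennett and Bohman \cite{BB} gave a lower bound on the final size of $I$ for regular uniform hypergraphs with small codegrees, and Bennett and Priestley extended it as follows. Call $\sH$ \emph{$r$-bounded} if its edges have between $2$ and $r$ vertices. (Singleton edges are implicitly excluded in \cite{BP} too, since every vertex starts open.) Write $\sH^{(k)}$ for the edges of size $k$, and $\Delta_\ell$ for the largest number of edges containing a set of $\ell$ vertices. Given $\phi$ and $D$, call two vertices $v,v'$ a \emph{bad pair} if at least $\phi D$ sets $S$ of size $r-1$ make both $S\cup\{v\}$ and $S\cup\{v'\}$ edges.

\begin{theorem}[Theorem 1.10 in \cite{BP}]\label{thm:BP}
Let $r\ge3$ be fixed, let $0<\phi\le\log^{-300r}N$ and let $D\ge\phi^{-r}$. Let $\sH$ be an $r$-bounded hypergraph on $N$ vertices with the following properties.
\begin{enumerate}
\item\label{c:reg} Each vertex lies in between $(1-\phi)D$ and $(1+\phi)D$ edges of size $r$.
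\item\label{c:codeg} $\Delta_\ell(\sH^{(k)})\le\phi D^{\frac{k-\ell}{r-1}}$ whenever $2\le\ell<k\le r$.
\item\label{c:small} $\Delta_1(\sH^{(k)})\le\phi D^{\frac{k-1}{r-1}}$ whenever $2\le k<r$.
\item\label{c:bad} Each vertex lies in at most $\phi D^{\frac1{r-1}}$ bad pairs.
\item\label{c:bad2} If $A\neq\emptyset$ and $|A|+2\le k\le r$, then at most $\phi D^{\frac{k-|A|}{r-1}}$ edges of size $k$ contain both $A$ and a bad pair disjoint from $A$.
\end{enumerate}
Then, with probability tending to $1$ as $N\to\infty$, the independent process ends with $|I|=\Omega\big(N(\log(1/\phi)/D)^{\frac1{r-1}}\big)$.
\end{theorem}

We prove the following stronger statement.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there are $c,\phi_0>0$ such that the following holds for all $0<\phi\le\phi_0$ and $D>0$. Let $\sH$ be an $r$-bounded hypergraph on $N\ge1$ vertices satisfying Conditions \eqref{c:reg} and \eqref{c:small} and the case $k=r$ of Condition \eqref{c:codeg}. Then, with probability at least $1-\phi^c$, the independent process ends with
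\[
|I|\ge cN\left(\frac{\log(1/\phi)}{D}\right)^{\frac1{r-1}}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:BP} follows at once, since there $\phi\to0$. Conditions \eqref{c:bad} and \eqref{c:bad2} are not needed, and $\phi$ may tend to $0$ arbitrarily slowly.
\end{remark}

The difficulty in these theorems is that the algorithm is prescribed. The existence of large independent sets in such hypergraphs goes back to \cite{AKPSS,DLR}, and existence results of this kind now have short proofs \cite{VW,DLMVY,YZ}. Those proofs construct the set by other procedures. Likewise, Guo and Warnke \cite{GW} study a semi-random variant, and Jenssen, Perkins, Potukuchi and Simkin \cite{JPPS} study a guided variant at densities of order $D^{-1/(r-1)}$. Nie and Verstra\"ete \cite{NV} do analyze the independent process itself, but they need the girth to be large in terms of the degree. To our knowledge, the earlier proofs of the logarithmic gain under hypotheses like those above all use the differential equation method to track degrees vertex by vertex.

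The application to sunflowers follows from Theorem \ref{thm:main} by a short count, given in Appendix \ref{sec:sunflower}. The case $w=n^\alpha$ with $\frac12<\alpha<1$ is Theorem 1.12 in \cite{BP}.

\begin{theorem}\label{thm:sunflower}
Fix $r\ge3$, and suppose that $w=o(n)$ and $w^2/n\to\infty$. Let $N=\binom nw$, and let $D$ be the number of $r$-sunflowers of $w$-subsets of $[n]$ that contain a given $w$-set. With probability tending to $1$, the sunflower-free process ends with $\Omega\big((w^2/n)^{\frac1{r-1}}ND^{-\frac1{r-1}}\big)$ sets.
\end{theorem}

\subsection{Discussion of the proof}

The proof in \cite{BP} keeps the degrees of almost every open vertex close to deterministic trajectories. To do so it also controls four auxiliary families of random variables, namely set degrees, codegrees and two counts involving bad pairs. We need none of these, for two reasons.

First, the early part of the process takes place inside a random set of vertices, and the hypergraph induced on this set has very few short cycles. This holds whether or not there are bad pairs.

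Second, we only control the \emph{sum} over all open vertices of the deviations of their degrees. The obstacle is that a vertex of large degree may also be closed too quickly, which disturbs many neighbors and produces a product of two errors. We overcome this by charging $2r-1$ times as much for excess degree as for deficient degree. A vertex of large degree then carries a large charge, and the charge that disappears with it pays for the disturbance. The product terms cancel, leaving a linear differential inequality.

Several ingredients come from earlier work. The trajectories are those of Bennett and Bohman \cite{BB}. Sampling to destroy short cycles is the method of Duke, Lefmann and R\"odl \cite{DLR}, and random arrival times were used for greedy packing by Spencer \cite{Sp}. Averaging the one-step change in a sum of functions of the degrees is Shearer's method \cite{Sh}. We have not seen the asymmetric potential elsewhere.

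\subsection{Notation and conventions}
Implicit constants depend only on $r$. We write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$. A \emph{cycle of length $k\ge2$} consists of distinct edges $e_1,\dots,e_k$ and distinct vertices $v_1,\dots,v_k$ with $v_i\in e_i\cap e_{i+1}$, where $e_{k+1}=e_1$. A hypergraph is \emph{uncrowded} if it has no cycle of length $2$, $3$ or $4$. Equivalently, its vertex--edge incidence graph has no cycle of length at most $8$. In particular, two of its edges share at most one vertex.

\section{The good event}\label{sec:good}

We first reduce to hypergraphs that are almost uncrowded and, on average, almost regular. Throughout, $d$ is a large real number and $\eta:=d^{-1/(2r)}$.

\begin{definition}\label{def:good}
An $r$-bounded hypergraph $\sG$ on $m\ge1$ vertices is \emph{$d$-good} if its edges can be partitioned into an uncrowded $r$-uniform hypergraph $\sG_0$ and a remainder $\sF$ such that
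\[
|\sF|\le m\qquad\text{and}\qquad\sum_v|\deg_{\sG_0}(v)-d|\le\eta dm.
\]
\end{definition}

Let $\sH$ be as in Theorem \ref{thm:main}, and set
\[
d:=\phi^{-1/5},\qquad \sigma:=(d/D)^{\frac1{r-1}},\qquad \mu:=\sigma N.
\]
Conditions \eqref{c:reg} and \eqref{c:codeg} give $1\le\Delta_{r-1}(\sH^{(r)})\le\phi D^{\frac1{r-1}}$, so $\sigma\le1$. They also give $D\le(r-1)(1-\phi)D\le N\Delta_2(\sH^{(r)})\le N\phi D^{\frac{r-2}{r-1}}$, so $\mu\ge1/\phi$.

Give the vertices independent uniform labels in $[0,1]$. Scan them in increasing order of label, adding each to $I$ if it is open. This generates the independent process, because at any moment all open vertices are still unscanned. Let $R$ be the set of vertices with label at most $\sigma$. Given $R$, the scan begins by running the independent process on the induced hypergraph $\sH[R]$.

The \emph{good event} $\cE$ is that $|R|\ge\mu/2$ and $\sH[R]$ is $d$-good. The next two statements are proved in Sections \ref{sec:crude} and \ref{sec:dynamic} respectively.

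\begin{lemma}\label{lem:good}
The event $\cE$ has probability $1-O(\eta)$.
\end{lemma}

\begin{theorem}\label{thm:tech}
There is $\e=\e(r)>0$ such that, for all sufficiently large $d$, the independent process on a $d$-good hypergraph with $m$ vertices chooses at least $\frac m2(\e\log d/d)^{\frac1{r-1}}$ vertices with probability $1-O(\eta^{1/2})$.
\end{theorem}

Theorem \ref{thm:main} follows. Indeed, with probability $1-O(\eta^{1/2})=1-O(\phi^{1/(20r)})$ we obtain
\[
|I|\ge\frac{\mu}{4}\left(\frac{\e\log d}{d}\right)^{\frac1{r-1}}=\frac N4\left(\frac{\e\log(1/\phi)}{5D}\right)^{\frac1{r-1}}.
\]

\section{Crude bounds}\label{sec:crude}

\begin{proof}[Proof of Lemma \ref{lem:good}]
Let $W(A)$ be $\sigma^{r-|A|}$ times the number of edges of size $r$ containing $A$. By Conditions \eqref{c:reg} and \eqref{c:codeg},
\begin{equation}\label{eq:W}
|W(\{v\})-d|\le\phi d,\qquad W(A)\le\phi d\quad\text{for }2\le|A|\le r-1.
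\end{equation}

Consider a sequence $e_1,\dots,e_k$ of edges of size $r$, with $2\le k\le4$, and put $A_i=e_i\cap(e_1\cup\dots\cup e_{i-1})$. Call the sequence a \emph{loop} if $|A_i|=1$ for $1<i<k$ and $2\le|A_k|\le r-1$. In an $r$-uniform hypergraph that is not uncrowded, the edges of a shortest cycle form a loop. This is clear for $k=2$. For $k\ge3$, minimality forces consecutive edges to share exactly one vertex and other pairs to be disjoint, so $|A_k|=2\le r-1$.

A loop lies in $R$ with probability $\sigma^r\prod_{i\ge2}\sigma^{r-|A_i|}$. Given $e_1,\dots,e_{i-1}$, there are $O(1)$ choices for $A_i$. So by \eqref{eq:W} the expected number of loops of length $k$ in $R$ is $O(\mu d\cdot d^{k-2}\cdot\phi d)$. By Condition \eqref{c:small}, the expected number of edges of size less than $r$ in $R$ is $O(\mu\phi d)$. Let $\sF$ consist of these small edges and the last edge of each loop in $R$, and let $\sG_0$ be the rest of $\sH[R]$. Then $\sG_0$ is $r$-uniform and uncrowded, and
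\[
\E|\sF|=O(\mu\phi d^4)=O(\mu/d).
\]

Let $Y_v$ count the edges $e\ni v$ of size $r$ with $e\setminus\{v\}\subseteq R$. Then $\E Y_v=W(\{v\})$, and $Y_v$ is independent of the event $v\in R$. Two edges through $v$ contribute independently unless they share another vertex. So \eqref{eq:W} gives $\operatorname{Var}Y_v\le2d(1+2^r\phi d)=O(d)$, and hence $\E|Y_v-d|=O(\sqrt d)$. Therefore
\[
\E\sum_{v\in R}|\deg_{\sG_0}(v)-d|\le\sum_v\sigma\,\E|Y_v-d|+r\,\E|\sF|=O(\mu\sqrt d).
\]
By Markov's inequality, with probability $1-O(d^{-1/2}/\eta)=1-O(\eta)$ the sum on the left is at most $\eta d\mu/2$ and $|\sF|\le\mu/2$. By Chebyshev's inequality, $|R|\ge\mu/2$ with probability at least $1-4/\mu\ge1-4\phi$. These three bounds imply $\cE$.
\end{proof}

\section{Dynamic concentration}\label{sec:dynamic}

We now prove Theorem \ref{thm:tech}. Let $\sG=\sG_0\cup\sF$ be $d$-good with $m$ vertices. We will choose $\e\le1/r^2$ at the end, and no implicit constant depends on it. For $0\le t\le1$ and $2\le\ell\le r$, put
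\[
L:=\e\log d,\qquad p:=(L/d)^{\frac1{r-1}},\qquad \rho(t):=pe^{Lt^{r-1}},\qquad x_\ell(t):=L\binom{r-1}{\ell-1}t^{r-\ell},
\]
and let $x_{r+1}:=0$. For large $d$ we have $L\ge1$, $r\eta\le1$ and
\begin{equation}\label{eq:traj}
\rho'=x_2\rho,\qquad x_\ell'=\ell x_{\ell+1},\qquad 0\le x_\ell=O(L),\qquad \rho\le pe^L\le\eta^2.
\end{equation}

Run the process in continuous time, choosing each open vertex at rate $\rho(t)$. Write $I=I_t$ for the chosen set and $V=V_t$ for the set of open vertices. Each chosen vertex is uniform among the open ones, so $I_1$ is an initial segment of the independent process. It therefore suffices to show that $|I_1|$ is close to $mp$.

\subsection{The potential}

Let $\sA=\sA(I)$ be the hypergraph on $V$ whose edges are the sets $e\cap V$ with $e\in\sG_0$ and $e\subseteq I\cup V$. By the definition of an open vertex, these sets have size at least $2$. Since $\sG_0$ is uncrowded, they are distinct and $\sA$ is uncrowded.

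To \emph{delete} a vertex means to discard it together with all edges containing it. When $y$ is chosen, each edge of $\sG$ through $y$ closes at most one vertex, and $\sA$ changes in two stages.
\begin{enumerate}[label=(\alph*)]
\item Every $u$ with $\{u,y\}\in\sA$ is deleted. Then $y$ is removed from $V$ and from the remaining edges, which shrink by one vertex.
\item At most $\deg_\sF(y)$ further vertices, those closed by edges of $\sF$, are deleted.
\end{enumerate}

Let $d_\ell(v)$ be the number of edges of size $\ell$ in $\sA$ containing $v$, and put
\[
X_\ell(v):=\rho^{\ell-1}d_\ell(v),\qquad z_\ell(v):=X_\ell(v)-x_\ell .
\]
In particular $X_{r+1}(v)=z_{r+1}(v)=0$. To motivate these definitions, suppose that $I_t$ were a binomial random set of density $pt$. A vertex would then be open with probability about $q=e^{-Lt^{r-1}}=p/\rho$. We would expect $d_\ell(v)\approx d\binom{r-1}{\ell-1}q^{\ell-1}(pt)^{r-\ell}$, which says that $z_\ell(v)\approx0$.

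We measure the deviations by a smoothed, asymmetric absolute value. Define
\[
\psi(z):=r\sqrt{z^2+\eta^2}+(r-1)z,\qquad \Phi=\Phi(t,\sA):=\sum_{v\in V}\sum_{\ell=2}^r\psi(z_\ell(v)).
\]
Then $-1\le\psi'\le2r-1$ and $0\le\psi''\le r/\eta$, and
\begin{equation}\label{eq:psi}
|z|\le(2r-1)z^++z^-\le\psi(z)\le2r|z|+r\eta.
\end{equation}
The asymmetry enters through the following consequence of \eqref{eq:psi}, valid for $2\le\ell\le r$:
\begin{equation}\label{eq:key}
(\ell-1)X_\ell(u)\le\tfrac12\psi(z_\ell(u))+O(L).
\end{equation}

\begin{lemma}\label{lem:delete}
In any $r$-bounded hypergraph, deleting a vertex increases $\Phi$ by at most $O(L)$.
\end{lemma}

\begin{proof}
Suppose that $u$ is deleted. Each edge of size $\ell$ through $u$ lowers $z_\ell$ by $\rho^{\ell-1}$ at $\ell-1$ other vertices, and the terms belonging to $u$ disappear. Since $\psi'\ge-1$, the increase is at most $\sum_\ell\big[(\ell-1)X_\ell(u)-\psi(z_\ell(u))\big]$. Now apply \eqref{eq:key}.
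\end{proof}

\subsection{Bounding the drift of $\Phi$}

The process is a Markov chain with finitely many states. By the forward equation, $\frac{\dd}{\dd t}\E\Phi=\E\mathcal D$, where
\[
\mathcal D:=\partial_t\Phi(t,\sA(I))+\rho\sum_{y\in V}\big[\Phi(t,\sA(I\cup\{y\}))-\Phi(t,\sA(I))\big].
\]

\begin{lemma}\label{lem:drift}
There is $C=C(r)$ such that $\mathcal D\le CL(\Phi+\eta Lm)$ for every independent set $I$ and every $t\in[0,1]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:delete}, stage (b) contributes at most $\rho\sum_y\deg_\sF(y)\cdot O(L)=O(\eta Lm)$. It remains to treat the time derivative and stage (a).

Fix $v\in V$ and $2\le\ell\le r$. Write $\psi$ and $\psi'$ for their values at $z=z_\ell(v)$, and let $h=\rho^{\ell-1}$. Since $h\le\eta^2$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\psi(z+h)-\psi\le h(\psi'+r\eta),\qquad \psi(z-h)-\psi\le h(-\psi'+r\eta).
\end{equation}
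Let $P$ be the set of pairs $(e,u)$ in which $e\in\sA$ has size $\ell$ and $u,v$ are distinct vertices of $e$. Then $|P|=(\ell-1)d_\ell(v)$. By \eqref{eq:traj}, the time derivative of the term $\psi(z_\ell(v))$ is
\begin{equation}\label{eq:time}
\big(h|P|x_2-\ell x_{\ell+1}\big)\psi'.
\end{equation}

A choice of $y$ can affect this term in stage (a) in three ways. Each arises from a path of length $0$, $2$ or $4$ from $v$ to $y$ in the incidence graph of $\sA$. As $\sA$ is uncrowded, there is at most one such path for each $y$. So the choices listed below are all distinct, and each has exactly the stated effect.
\begin{enumerate}[label=(\roman*)]
\item The term disappears if $y=v$ or $\{v,y\}\in\sA$. There are $d_2(v)+1$ such choices, contributing at most $-X_2(v)\psi$.
\item The degree $d_\ell(v)$ rises by $1$ if $y\ne v$ lies with $v$ in an edge of size $\ell+1$. There are $\ell d_{\ell+1}(v)$ such choices. By \eqref{eq:taylor} they contribute at most $\ell X_{\ell+1}(v)(\psi'+r\eta)$.
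\item The degree $d_\ell(v)$ falls by $1$ if, for some $(e,u)\in P$, either $\{u,y\}\in\sA$ with $y\neq v$, or $y=u$ and $\ell\ge3$. Each pair gives $d_2(u)+\kappa$ choices, where $\kappa=-1$ if $\ell=2$ and $\kappa=1$ otherwise. By \eqref{eq:taylor} they contribute at most $h\sum_{(e,u)\in P}(X_2(u)+\kappa\rho)(-\psi'+r\eta)$.
\end{enumerate}
Adding these to \eqref{eq:time}, we see that $\psi(z_\ell(v))$ contributes at most
\begin{equation}\label{eq:oneterm}
-X_2(v)\psi+\ell\big[z_{\ell+1}(v)\psi'+r\eta X_{\ell+1}(v)\big]+h\sum_{(e,u)\in P}\big[-z_2(u)\psi'+r\eta X_2(u)+2r\rho\big].
\end{equation}
The first bracket is $O(|z_{\ell+1}(v)|+\eta L)$. Since $-1\le\psi'\le2r$, the second bracket is at most
\[
b(u):=z_2(u)^++2r\,z_2(u)^-+r\eta X_2(u)+2r\rho .
\]
This quantity is nonnegative and does not depend on $v$. As $z_2(u)^+\le X_2(u)$ and $z_2(u)^-\le x_2$, it satisfies both
\[
b(u)\le2X_2(u)+O(L)\qquad\text{and}\qquad b(u)=O(|z_2(u)|+\eta L).
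\]

Now sum \eqref{eq:oneterm} over $v$. Each $u$ occurs in exactly $(\ell-1)d_\ell(u)$ triples $(v,e,u)$. So by \eqref{eq:key} and the two bounds on $b(u)$, the last terms of \eqref{eq:oneterm} add up to at most
\begin{align*}
\sum_{u\in V}(\ell-1)X_\ell(u)\,b(u)&\le\sum_{u\in V}\Big[\tfrac12\psi(z_\ell(u))\,b(u)+O(L)\,b(u)\Big]\\
&\le\sum_{u\in V}X_2(u)\psi(z_\ell(u))+O(L)\sum_{u\in V}\Big[\psi(z_\ell(u))+|z_2(u)|+\eta L\Big].
\end{align*}
The first sum on the last line cancels the sum of the first terms of \eqref{eq:oneterm}. Since $|z|\le\psi(z)$, everything that remains is $O(L\Phi+\eta L^2m)$. Summing over $\ell$ completes the proof.
\end{proof}

At time $0$ we have $z_r(v)=L(\deg_{\sG_0}(v)-d)/d$, and $z_\ell(v)=0$ for $\ell<r$. So Definition \ref{def:good} and \eqref{eq:psi} give $\Phi=O(\eta Lm)$ at time $0$. By Lemma \ref{lem:drift}, the function $e^{-CLt}(\E\Phi+\eta Lm)$ is nonincreasing. Hence
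\begin{equation}\label{eq:Phi}
\E\Phi=O(\eta Le^{CL}m)\qquad\text{for all }t\in[0,1].
\end{equation}

\subsection{Counting the chosen vertices}

Consider $Z_t:=|I_t|+(1-t)\rho(t)|V_t|$, which runs from $Z_0=mp$ to $Z_1=|I_1|$. Put $g(t):=1-(1-t)x_2(t)=O(L)$. Between jumps, $Z'=-g\rho|V|$ by \eqref{eq:traj}. Let $k(y)$ be the number of vertices that leave $V$ if $y$ is chosen. That choice changes $Z$ by
\[
1-(1-t)\rho k(y)=g+(1-t)(x_2-\rho k(y)).
\]
Consequently $|I_1|-mp=M+S$, where
\[
M:=\int_0^1g(t)\big(\dd|I_t|-\rho(t)|V_t|\,\dd t\big),\qquad S:=\sum_{\text{jumps}}(1-t)(x_2-\rho k(y)).
\]

We have $1\le k(y)-d_2(y)\le1+\deg_\sF(y)$, so $\sum_{y\in V}|x_2-\rho k(y)|\le\Phi+(r+1)\rho m$. Each open vertex is chosen at rate $\rho\le pe^L$, so \eqref{eq:Phi} gives
\[
\E|S|\le\int_0^1\rho\,\big(\E\Phi+(r+1)\rho m\big)\,\dd t=O(\eta Le^{(C+1)L}mp).
\]

The counting process $|I_t|$ has intensity $\rho|V_t|$. The variance formula for integrals against a compensated counting process therefore gives
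\[
\E M^2=\int_0^1g^2\rho\,\E|V_t|\,\dd t=O(L^2e^Lmp).
\]
Some vertex has degree at least $(1-\eta)d$ in $\sG_0$, and its edges are otherwise disjoint, so $m\ge d$. Thus $mp\ge d^{1/2}\ge\eta^{-2}$, and $\E|M|\le(\E M^2)^{1/2}=O(\eta Le^Lmp)$.

Finally, take $\e:=\min\{1/r^2,\ 1/(4r(C+2))\}$, so that $Le^{(C+1)L}\le e^{(C+2)L}\le\eta^{-1/2}$. Then
\[
\E\big||I_1|-mp\big|=O(\eta^{1/2}mp).
\]
By Markov's inequality, $|I_1|\ge mp/2$ with probability $1-O(\eta^{1/2})$. This proves Theorem \ref{thm:tech}, and with it Theorem \ref{thm:main}.\qed

\section{Concluding remarks}

Taking $\phi$ to be a small negative power of $D$ in Theorem \ref{thm:main} gives the size bound of Bennett and Bohman \cite[Theorem 1.1]{BB} without their hypothesis on $(r-1)$-codegrees. Our failure probability is then only polynomially small, whereas theirs is $\exp(-N^{\Omega(1)})$. Also, because we control degrees only on average, we do not recover the estimates for individual vertices that are obtained along the way in \cite{BB,BP}. It would be interesting to know whether Condition \eqref{c:reg} can be weakened to an upper bound on the degrees, as it can for the semi-random variant \cite{GW}.

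\appendix

\section{The sunflower-free process}\label{sec:sunflower}

\begin{proof}[Proof of Theorem \ref{thm:sunflower}]
Let $\sH$ have the $w$-subsets of $[n]$ as vertices and the $r$-sunflowers as edges. The independent process on $\sH$ is the sunflower-free process. Since $\sH$ is $r$-uniform and $D$-regular, only Condition \eqref{c:codeg} needs checking.

A sunflower with $i$ members and a kernel of size $w-k$ covers $w+(i-1)k$ points. So it can be extended by one more set, keeping the kernel, in
\[
a_i(k):=\binom{n-w-(i-1)k}{k}
\]
ways. Since $w=o(n)$, we have $a_i(k+1)/a_i(k)=(1+o(1))\,n/(k+1)>1$ uniformly for $k<w$ and $i<r$. Hence $a_i(k)\le a_i:=a_i(w)=\binom{n-iw}{w}$.

Any $\ell\ge2$ members of a sunflower determine its kernel, which gives the first bound below. Counting only sunflowers with empty kernel gives the second:
\[
\Delta_\ell(\sH)\le\prod_{i=\ell}^{r-1}a_i,\qquad\qquad (r-1)!\,D\ge\prod_{i=1}^{r-1}a_i.
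\]
Put $\gamma=w^2/n$. Then
\[
\frac{a_{i+1}}{a_i}=\prod_{j=0}^{w-1}\Big(1-\frac{w}{n-iw-j}\Big)\le e^{-\gamma},
\]
so the sequence $a_ie^{i\gamma}$ is nonincreasing. Its geometric mean over $\ell\le i\le r-1$ is therefore at most its geometric mean over $1\le i\le r-1$. For $2\le\ell\le r-1$ this yields
\[
\Delta_\ell(\sH)\le e^{-\gamma(\ell-1)(r-\ell)/2}\big((r-1)!\,D\big)^{\frac{r-\ell}{r-1}}\le(r-1)!\,e^{-\gamma/2}D^{\frac{r-\ell}{r-1}}.
\]
Thus Theorem \ref{thm:main} applies with $\phi=(r-1)!\,e^{-\gamma/2}$. Since $\phi\to0$ and $\log(1/\phi)=(\frac12-o(1))\,w^2/n$, the result follows.
\end{proof}

\end{document}
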